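\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\BG}{\mathbf{\Gamma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\begin{document}
\title{Actions of tame abelian Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is \textit{tame} if all of its continuous actions induce Borel orbit equivalence relations. Allison and Shani proved that $D(\BPi^0_5)$ is the optimal bound on the potential complexity of these relations over the class of all tame abelian product groups. We compute the optimal bound for each individual tame non-Archimedean abelian Polish group, whether or not it is a product. It is one of eight classes, and can be read off from the discrete quotients of the group. We also show that no bound at all holds for tame abelian Polish groups in general. For every countable ordinal $\alpha$ we construct an abelian Polish group which has no nontrivial proper closed subgroup, and is therefore tame, but has an action which is not potentially $\BPi^0_\alpha$.
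\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A continuous action of a Polish group $G$ on a Polish space $X$ induces an \textbf{orbit equivalence relation}, which relates two points when they lie in the same orbit. The group is called \textbf{tame} if every such relation is a Borel subset of $X\times X$. Locally compact groups are tame. Solecki \cite{Solecki1995} found the first abelian groups which are not, and characterized tameness among the \textbf{abelian product groups}, the countable products of countable discrete abelian groups.

His characterization was later extended to the closed subgroups of such products. These are the abelian Polish groups which are \textbf{non-Archimedean}, meaning that the open subgroups form a neighborhood base at $0$. A \textbf{discrete quotient} of $G$ is a quotient by an open subgroup. A countable abelian group is \textbf{Artinian} if it has no infinite descending chain of subgroups, and for a prime $p$ it is \textbf{$p$-compact} if it is torsion and its $p$-component is Artinian. We call a non-Archimedean abelian Polish group $p$-compact if all of its discrete quotients are.

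\begin{theorem}[Ding--Gao {\cite[Theorem 1.1]{DingGao2017}}; see also Malicki \cite{Malicki}]\label{thm:DG}
A non-Archimedean abelian Polish group is tame if and only if it has a $p$-compact open subgroup for each prime $p$. If it is not tame, then one of its closed subgroups has $\Z^\omega$ or some $(\Z_p^{<\omega})^\omega$ as a quotient.
\end{theorem}

Here $\Z_p$ is the cyclic group of order $p$, and $\Gamma^{<\omega}=\bigoplus_{n<\omega}\Gamma$.

Tameness can be measured. Given a pointclass $\BG$, an equivalence relation on $X$ is \textbf{potentially $\BG$} if it belongs to $\BG$ for some Polish topology on $X$ with the same Borel sets. This property passes downwards along Borel reductions. A group is \textbf{$\BG$-tame} if all of its orbit equivalence relations are potentially $\BG$. Ding and Gao \cite{DingGao2017} proved that the tame groups in Theorem~\ref{thm:DG} are $\BPi^0_6$-tame. For products, Allison and Shani found the best uniform bound. Below, $D(\BPi^0_n)$ is the class of differences of two $\BPi^0_n$ sets.

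\begin{theorem}[Allison--Shani \cite{AllisonShani}]\label{thm:AS}
All tame abelian product groups are $D(\BPi^0_5)$-tame, and some are not $\BPi^0_5$-tame.
\end{theorem}

This leaves two questions. What is the best bound for a \emph{given} group? And does the uniform bound hold for all tame abelian Polish groups? We answer both.

By Theorem~\ref{thm:HKL} below, the candidates for the best bound are
\begin{equation}\label{eq:list}
\BPi^0_1,\quad \BSigma^0_2,\quad \BPi^0_3,\quad D(\BPi^0_3),\quad \BPi^0_4,\quad D(\BPi^0_4),\quad \BPi^0_5,\quad D(\BPi^0_5).
\end{equation}
The \textbf{optimal bound} of $G$ is the first class $\BG$ in this list such that $G$ is $\BG$-tame. For a countable abelian group $\Gamma$, let $\pr(\Gamma)$ be the set of primes $p$ such that $\Z_p$ is a quotient of a subgroup of $\Gamma$. Thus $\pr(\Gamma)$ contains every prime when $\Gamma$ is not torsion. By \textbf{rank} we always mean torsion-free rank.

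\begin{definition}\label{def:types}
A non-Archimedean abelian Polish group $G$ has
\begin{itemize}
\item \textbf{type 0} if every discrete quotient is finite, that is, $G$ is compact;
\item \textbf{type 1} if every discrete quotient is Artinian;
\item \textbf{type 2} if every discrete quotient $\Gamma$ has finite rank, and for each such $\Gamma$ a single open subgroup of $G$ is $p$-compact for all $p\in\pr(\Gamma)$;
\item \textbf{type 3} if every discrete quotient has finite rank, and for each prime $p$ some open subgroup of $G$ is $p$-compact.
\end{itemize}
\end{definition}

Each type implies the next, and $G$ is tame exactly when it has an open subgroup of type 3 (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:main}
Let $G$ be a tame non-Archimedean abelian Polish group, and let $k$ be least such that $G$ has an open subgroup of type $k$. The optimal bound of $G$ is given by the following table.
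\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & k=0 & k=1 & k=2 & k=3\\ \hline
G\textrm{ has type }k & \BPi^0_1 & \BPi^0_3 & \BPi^0_4 & \BPi^0_5\\
G\textrm{ does not have type }k & \BSigma^0_2 & D(\BPi^0_3) & D(\BPi^0_4) & D(\BPi^0_5)
\end{array}
\]
\end{theorem}

All eight values occur. The first column consists of the locally compact groups. For the others, let $\Theta=\bigoplus_p\Z_p$ and $\Omega=\prod_p\Z_p^{<\omega}$, where $p$ ranges over the primes, let $\Z(p^\infty)$ be the quasicyclic $p$-group, and let $d<\omega$. Then the optimal bounds are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad\quad}ll}
\BPi^0_3: & \Z(p^\infty)^\omega & D(\BPi^0_3): & \Z\times\Z(p^\infty)^\omega\\
\BPi^0_4: & \Z^d\times\Theta^\omega,\ \ \Omega & D(\BPi^0_4): & \Z^{<\omega}\times\Theta^\omega,\ \ \Z\times\Omega\\
\BPi^0_5: & \Z^d\times\Theta^\omega\times\Omega & D(\BPi^0_5): & \Z^{<\omega}\times\Theta^\omega\times\Omega
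\end{array}
\]
Particular products attaining the three difference classes were found in \cite{AllisonShani}, and our lower bounds are built on those examples. We replace the forcing arguments used there by a Baire category computation. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

We will rely on the following results of Hjorth, Kechris, and Louveau. The Friedman--Stanley jump $E^+$ of $E$ relates two sequences when they enumerate the same set of $E$-classes, and $=^{+k}$ is the $k$th iterated jump of equality on $\R$.

\begin{theorem}[{\cite[Theorems 1, 2 and 4.1]{HKL1998}}]\label{thm:HKL}
Let $E$ be induced by a continuous action of a non-Archimedean Polish group.
\begin{enumerate}
\item For $1\leq k<\omega$, $E$ is potentially $\BPi^0_{k+2}$ if and only if it is Borel reducible to $=^{+k}$.
\item For $3\leq n<\omega$, if $E$ is potentially $\BSigma^0_{n+1}$ then it is potentially $D(\BPi^0_n)$.
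\item If $E$ is Borel, its exact potential complexity belongs to a fixed increasing transfinite list, which begins with $\mathbf{\Delta}^0_1$ followed by \eqref{eq:list}.
\end{enumerate}
\end{theorem}

Allison \cite{Allison} calls the set of classes realized in (3) by the actions of $G$ the \textbf{spectrum} of $G$. He asked what it is for a given $G$, and proved that it is an initial segment of the list when $G$ is the countable power of a countable group. For abelian groups we get a complete answer.

\begin{corollary}\label{cor:spectrum}
The spectrum of a non-Archimedean abelian Polish group $G$ is an initial segment of the list in Theorem~\ref{thm:HKL}(3). It ends at the optimal bound if $G$ is tame, and is the whole list otherwise.
\end{corollary}

\subsection{General abelian Polish groups}
Hjorth \cite{Hjorth2000} showed that non-abelian product groups can be tame in arbitrarily complicated ways. We show that this also happens for abelian groups, once they are allowed to be outside the non-Archimedean class.

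\begin{theorem}\label{thm:unbounded}
For every countable ordinal $\alpha\geq1$ there is an abelian Polish group which is tame but not $\BPi^0_\alpha$-tame. Moreover, its only closed subgroups are $\{0\}$ and the whole group.
\end{theorem}

So Theorem~\ref{thm:AS} does not extend to all tame abelian Polish groups, even with a larger Borel class in place of $D(\BPi^0_5)$. The proof is in Section~\ref{sec:application}. We do not know of an earlier example of an infinite abelian Polish group without nontrivial proper closed subgroups. We do not obtain a characterization of tameness for general abelian Polish groups.

\section{Preliminaries}\label{sec:prelim}

From now on all groups are abelian and written additively, and countable groups are discrete unless they are viewed as subspaces. Our references for descriptive set theory are \cite{Kechris1995} and \cite{Gao2009}. We write $\forall^*$ for ``for comeager many'' and $\exists^*$ for ``for non-meager many''.

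\subsection{Borel complexity}
A Polish group $G$ \textbf{involves} a Polish group $Q$ if there is a continuous homomorphism from a closed subgroup of $G$ onto $Q$. This relation is transitive.

\begin{fact}[Mackey, Hjorth; see {\cite[Theorem 3.5.2]{Gao2009}}]\label{fact:involve}
If $G$ involves $Q$, then every orbit equivalence relation of $Q$ is Borel bireducible with one of $G$. In particular, if $G$ is $\BG$-tame then so is $Q$.
\end{fact}

\begin{fact}[see {\cite[Section 22]{Kechris1995}}]\label{fact:borel}
Let $Z,H$ be Polish spaces and $1\leq\alpha<\omega_1$.
\begin{enumerate}
\item If $A\subseteq Z\times H$ is $\BPi^0_\alpha$, then so is $\set{z}{\forall^*h\ (z,h)\in A}$. The same holds for $\BSigma^0_\alpha$ and $\exists^*$.
\item (Wadge) If $Z$ is zero-dimensional and $A\subseteq Z$ is Borel but not $\BPi^0_\alpha$, then every $\BSigma^0_\alpha$ subset of $2^\omega$ is a continuous preimage of $A$.
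\end{enumerate}
\end{fact}

\subsection{Discrete quotients}
We use the following standard facts about countable groups (see \cite[Section 25]{Fuchs} and \cite[Section 4]{DingGao2017}). The Artinian groups are the finite direct sums of finite cyclic and quasicyclic groups. A torsion group is $p$-compact if and only if it does not contain $\Z_p^{<\omega}$. Both classes are closed under subgroups, quotients and extensions.

For an infinite set $P$ of primes, put
\[\Theta_P=\bigoplus_{p\in P}\Z_p\qquad\textrm{and}\qquad\Omega_P=\prod_{p\in P}\Z_p^{<\omega}.\]
Call the groups $\Z$, $\Z_p^{<\omega}$ and $\Theta_P$ \textbf{basic}. By the facts above, every countable group which is not Artinian contains a basic group.

It also follows that $p$-compactness and each of the four types pass to open subgroups and to quotients by closed subgroups. Clearly type 0 implies type 1, which implies type 2. Type 2 implies type 3, because if $p\notin\pr(\Gamma)$ for all discrete quotients $\Gamma$ of $G$, then $G$ itself is $p$-compact.

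Call a non-Archimedean Polish group \textbf{pro-torsion} if all of its discrete quotients are torsion. By Theorem~\ref{thm:DG}, a tame non-Archimedean group has a pro-torsion open subgroup, and such a subgroup has type 3. The same theorem shows that a group with an open subgroup of type 3 is tame.

If $W$ is pro-torsion, the primary decompositions of its discrete quotients pass to the inverse limit. So each $g\in W$ has a \textbf{$P$-component} $g_P$ for every set $P$ of primes, and $g=\sum_p g_p$. The map $g\mapsto g_P$ is a continuous projection onto a closed subgroup $W_P$. Since $g_P$ is a limit of multiples of $g$, this projection maps every closed subgroup into itself. It commutes with continuous homomorphisms between pro-torsion groups. For an open subgroup $U$, the $P$-component of $W/U$ is $W_P/U_P$. In particular, if $W$ is $p$-compact then $W_p$ has type 1.

\section{Motivation}\label{sec:motivation}

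The simplest way to obtain a complicated action of a group is to map the group onto a complicated subgroup of another group, and let it act by translations. This does not give the optimal bounds. For instance, every continuous homomorphism from $\Z(p^\infty)^\omega$ into a product group has closed range, by Lemma~\ref{lem:lincompact}. We will see that exactly one level is missing, and that shift actions supply it. So we begin with ranges of homomorphisms.

\begin{definition}
A Polish group $Q$ \textbf{escapes} a pointclass $\BG$ if there is a continuous homomorphism $\phi$ from $Q$ into a product group $\prod_nF_n$ such that $\phi(Q)$ is not in $\BG$.
\end{definition}

The set $\phi(Q)$ is always Borel, being an injective continuous image of $Q/\ker\phi$.

\begin{example}\label{ex:basic}
The trivial group escapes $\BSigma^0_1$, as $\{0\}$ is not open in $\Z_2^\omega$. Every basic group escapes $\BPi^0_2$. Indeed, $\Z_p^{<\omega}$ is dense in $\Z_p^\omega$, and $\Theta_P$ is dense in $\prod_{p\in P}\Z_p$. By the Chinese remainder theorem, the diagonal copy of $\Z$ is also dense in $\prod_{p\in P}\Z_p$. A countable dense subset of a perfect Polish space is not $\BPi^0_2$.
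\end{example}

To go higher, we replace each point of each $F_n$ by a countable dense set. This raises the Borel class by one, and can be done by a further factor of the acting group. A point of $\Z$ can be replaced by a coset of $\Theta_P$, a point of $\Z_p$ by a coset of $\Z_p^{<\omega}$, and any point by a generic orbit of a shift. These three steps correspond to the three layers in the examples of \cite{AllisonShani}. The upper bounds will show that a tame non-Archimedean group has room for no others.

\section{Technical tools}\label{sec:tools}

\subsection{Raising the Borel class}
The following is a standard kind of Vaught transform computation.

\begin{lemma}\label{lem:jump}
For each $n$, let $Y_n$ be a countable metrizable space, $F_n$ a countable discrete space, and $\pi_n\colon Y_n\to F_n$ a surjection all of whose fibers are dense. Let $\pi=\prod_n\pi_n$, $B\subseteq\prod_nF_n$ and $1\leq k<\omega$. If $\pi^{-1}(B)$ is $\BPi^0_{k+1}$ in $\prod_nY_n$, then $B$ is $\BPi^0_k$. The same holds with $\BSigma$ in place of $\BPi$.
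\end{lemma}

\begin{proof}
Enumerate each fiber $\pi_n^{-1}(a)$, possibly with repetitions, as $\set{y_n(a,i)}{i<\omega}$. For $f\in\prod_nF_n$ and $\iota\in\omega^\omega$ let $y(f,\iota)=(y_n(f_n,\iota_n))_n$. For a Borel set $A\subseteq\prod_nY_n$ and $s\in\omega^{<\omega}$, put
\[A^{s}=\set{f}{\forall^*\iota\supseteq s\ \ y(f,\iota)\in A}.\]
We show by induction on $k\geq 0$ that $A^s$ is $\BPi^0_k$ whenever $A$ is $\BPi^0_{k+1}$, where $\BPi^0_0$ means clopen.

If $A$ is closed, then $f\in A^s$ if and only if $y(f,\iota)\in A$ for all $\iota\supseteq s$. As the fibers are dense, this holds if and only if
\[\prod_{n<|s|}\{y_n(f_n,s_n)\}\times\prod_{n\geq|s|}Y_n\subseteq A,\]
which depends only on the first $|s|$ coordinates of $f$. For the inductive step, write the complement of $A$ as $\bigcup_jA_j$, with each $A_j$ in the preceding multiplicative class. By the Baire property, the complement of $A^s$ is $\bigcup_j\bigcup_{t\supseteq s}A_j^t$, as required.

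Finally, $B=(\pi^{-1}(B))^\emptyset$. The statement for $\BSigma$ follows by taking complements.
\end{proof}

If $\Delta$ is a basic torsion group, let $\bar\Delta$ be the compact group $\Z_p^\omega$ or $\prod_{p\in P}\Z_p$ in which it is dense. Let $C(\Delta)\leq\bar\Delta$ be the cyclic group generated by $(1,1,\dots)$. Then $C(\Z_p^{<\omega})\cong\Z_p$ and $C(\Theta_P)\cong\Z$, and in both cases $C(\Delta)\cap\Delta=0$.

\begin{proposition}\label{prop:escape}
Let $1\leq k<\omega$.
\begin{enumerate}
\item If each $Q_n$ escapes $\BPi^0_k$, then $\prod_nQ_n$ escapes $\BSigma^0_{k+1}$.
\item Let $\Delta_n$ be basic torsion groups, and give each $C(\Delta_n)$ the discrete topology. Suppose $\phi\colon Q\to\prod_nC(\Delta_n)$ is a continuous homomorphism whose range is not $\BPi^0_k$. Then the range of the continuous homomorphism
\[Q\times\prod_n\Delta_n\to\prod_n\bar\Delta_n,\qquad (q,\delta)\mapsto\phi(q)+\delta,\]
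is not $\BPi^0_{k+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R_n$ be the range of a witness for $Q_n$. Every $\BPi^0_{k+1}$ subset of $2^\omega$ is a countable intersection of $\BSigma^0_k$ sets, so by Fact~\ref{fact:borel}(2) it is a continuous preimage of $\prod_nR_n$. Hence $\prod_nR_n$ is not $\BSigma^0_{k+1}$.

(2) Let $Y_n=C(\Delta_n)\oplus\Delta_n$, as a subspace of $\bar\Delta_n$, and let $\pi_n$ be the projection to $C(\Delta_n)$. Its fibers are dense, and the range in question is $\pi^{-1}(\phi(Q))$. Apply Lemma~\ref{lem:jump}.
\end{proof}

\subsection{From subgroups to actions}
For translation actions, the next lemma goes back to \cite[Section 5]{HKL1998}; see also \cite{Lupini}.

\begin{lemma}\label{lem:potential}
Let a Polish group $H$ act continuously on a Polish space $X$, and let $R\leq H$ be a subgroup. Suppose the orbit equivalence relation $E$ of $R$ is potentially $\BG$, where $\BG$ is $\BPi^0_\alpha$ or $\BSigma^0_\alpha$. Then for comeager many $x\in X$, the set $R\cdot x$ is in $\BG$ relative to the subspace $H\cdot x$ of $X$.
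\end{lemma}

\begin{proof}
The identity map from $X$ to a Polish topology witnessing the hypothesis is Borel, so it is continuous on a comeager set $C$. Hence $E\cap C^2=A\cap C^2$ for some $A\subseteq X^2$ which is in $\BG$ for the original topology. By the Kuratowski--Ulam theorem, the $H$-invariant set of all $x$ such that $\forall^*h\ (h\cdot x\in C)$ is comeager. Fix such an $x$ and let $y\in H\cdot x$. For comeager many $h$, both $h\cdot x$ and $h\cdot y$ lie in $C$. Since $H$ is abelian, $x\mathrel{E}y$ is equivalent to $h\cdot x\mathrel{E}h\cdot y$. Therefore
\[x\mathrel{E}y\iff\forall^*h\ (h\cdot x,h\cdot y)\in A\iff\exists^*h\ (h\cdot x,h\cdot y)\in A.\]
Now use Fact~\ref{fact:borel}(1).
\end{proof}

The action in the next proof is a general form of the one in \cite[Section 3]{AllisonShani}.

\begin{proposition}\label{prop:shift}
Let $\Gamma_n$ be countably infinite groups and $1\leq k<\omega$. If $Q$ escapes $\BPi^0_k$, then $Q\times\prod_n\Gamma_n$ is not $\BPi^0_{k+1}$-tame. The same holds with $\BSigma$ in place of $\BPi$.
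\end{proposition}

\begin{proof}
Fix a witness $\phi\colon Q\to\prod_nF_n$. The group $H=\prod_n(F_n\times\Gamma_n)$ acts on $X=\prod_n2^{F_n\times\Gamma_n}$ by coordinatewise shifts. Through $\phi$ we get a continuous action of $Q\times\prod_n\Gamma_n$, whose orbits are those of the subgroup $R=\phi(Q)\times\prod_n\Gamma_n$.

Since $\Gamma_n$ is infinite, for comeager many $x\in X$ each $x_n$ has trivial stabilizer in $F_n\times\Gamma_n$ and a dense $\Gamma_n$-orbit. For such $x$, let $Y_n=(F_n\times\Gamma_n)\cdot x_n$ and define $\pi_n((a,\gamma)\cdot x_n)=a$. The fibers of $\pi_n$ are dense, $H\cdot x=\prod_nY_n$, and $R\cdot x=\pi^{-1}(\phi(Q))$. By Lemma~\ref{lem:jump}, $R\cdot x$ is not $\BPi^0_{k+1}$ (respectively, $\BSigma^0_{k+1}$) in $H\cdot x$. Lemma~\ref{lem:potential} completes the proof.
\end{proof}

\subsection{Finding product groups}

\begin{lemma}\label{lem:glue}
Let $W$ be pro-torsion, let $(U_m)$ be a decreasing neighborhood base of open subgroups of $W$, and let $(P_m)$ be pairwise disjoint sets of primes. If $(U_m)_{P_m}$ involves $Q_m$ for each $m$, then $W$ involves $\prod_mQ_m$.
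\end{lemma}

\begin{proof}
Fix closed subgroups $L_m\leq(U_m)_{P_m}$ and continuous surjective homomorphisms $\phi_m\colon L_m\to Q_m$. On the closed subgroup $\set{g}{\forall m\ g_{P_m}\in L_m}$, consider the continuous homomorphism $g\mapsto(\phi_m(g_{P_m}))_m$. Given $l_m\in L_m$, the series $\sum_ml_m$ converges, and the $P_m$-component of its sum is $l_m$. So this homomorphism is onto.
\end{proof}

To apply the lemma we will use that any sequence of infinite sets can be shrunk to a sequence of pairwise disjoint infinite sets.

\section{Lower bounds}\label{sec:lower}

Throughout this section $G$ is a tame non-Archimedean Polish group, and $U_0\geq U_1\geq\cdots$ is a neighborhood base of pro-torsion open subgroups. Let $r\leq\omega$ be the rank of $G/U_0$. As $U_0$ is pro-torsion, $r$ is the largest rank of a discrete quotient of $G$. If $r=0$ then $G$ is pro-torsion. If $r\geq1$ then $G$ has an open subgroup isomorphic to $\Z\times U_0$, and if $r=\omega$ it has one isomorphic to $\Z^{<\omega}\times U_0$. We use Fact~\ref{fact:involve} without further mention.

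Call a set of primes \textbf{bad} if no open subgroup of $G$ is $p$-compact for all $p$ in the set. Call an infinite set of primes $P=\{p_0<p_1<\cdots\}$ \textbf{thick} if, for every $n$, $U_n$ is not $p_n$-compact. Infinite subsets of thick sets are thick.

\begin{lemma}\label{lem:thick}
Every bad set contains a thick set. If $P$ is thick, then $U_0$ involves $\Omega_P$.
\end{lemma}

\begin{proof}
Suppose $p_0,\dots,p_{n-1}$ have been chosen from the bad set. By tameness, some open $V\leq U_n$ is $p$-compact for all $p\leq p_{n-1}$. Choose $p_n$ in the bad set such that $V$ is not $p_n$-compact. Then $p_n>p_{n-1}$ and $U_n$ is not $p_n$-compact. For the second statement, $(U_n)_{p_n}$ involves $\Z_{p_n}^{<\omega}$, so Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Non potentially $\BPi^0_3$ actions}
Arguments similar to part (1) of the next lemma appear in \cite{Malicki}.

\begin{lemma}\label{lem:level1}
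Suppose $G$ is not locally compact.
\begin{enumerate}
\item If $V$ is an open subgroup of type 1, then $G$ involves $G/V\times\prod_n\Gamma_n$ for some quasicyclic groups $\Gamma_n$.
\item If $G$ has no open subgroup of type 1, then $U_0$ involves $\prod_n\Delta_n$ for some basic torsion groups $\Delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No open subgroup is compact, so there is a neighborhood base of open subgroups $V=V_0\geq V_1\geq\cdots$ with every $V_n/V_{n+1}$ infinite. Being Artinian, $V_n/V_{n+1}$ maps onto a quasicyclic group $\Gamma_n$. Since $\Gamma_n$ is divisible, this map extends to a homomorphism $\chi_n\colon G\to\Gamma_n$ which vanishes on $V_{n+1}$ and maps $V_n$ onto $\Gamma_n$. The continuous homomorphism $g\mapsto(g+V,(\chi_n(g))_n)$ is onto. To reach a given value, start with an element of the required coset of $V$, and at step $n$ add an element of $V_n$ to correct the value of $\chi_n$. This does not disturb the earlier coordinates, and the series converges.

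(2) If the set of all primes is bad, apply Lemma~\ref{lem:thick}. Otherwise some $U_j$ is $p$-compact for all $p$. For $m\geq j$, the group $U_m$ has a discrete quotient $\Gamma_m$ which is not Artinian. All primary components of $\Gamma_m$ are Artinian, so $\pr(\Gamma_m)$ is infinite. Choose pairwise disjoint infinite sets $P_m\subseteq\pr(\Gamma_m)$. Then $(U_m)_{P_m}$ involves $\Theta_{P_m}$, and Lemma~\ref{lem:glue} applies.
\end{proof}

\begin{proposition}\label{prop:pi3}
Suppose $G$ is not locally compact.
\begin{enumerate}
\item $G$ is not $\BSigma^0_2$-tame.
\item If $G$ does not have type 1, then it is not $\BPi^0_3$-tame.
\item If $G$ has no open subgroup of type 1, then it is not $\BSigma^0_4$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases of Lemma~\ref{lem:level1}, $G$ involves a product of infinitely many infinite countable groups. So (1) follows from Proposition~\ref{prop:shift} with $Q$ trivial.

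For (3), let $\Delta_n$ be as in Lemma~\ref{lem:level1}(2). By Example~\ref{ex:basic} and Proposition~\ref{prop:escape}(1), $Q=\prod_n\Delta_{2n}$ escapes $\BSigma^0_3$. Apply Proposition~\ref{prop:shift} with $\Gamma_n=\Delta_{2n+1}$.

For (2) we may assume, by (3), that there is an open subgroup $V$ of type 1. Then $G/V$ is not Artinian, as otherwise $G$ would have type 1. So $G/V$ contains a basic group $\Delta$, and $G$ involves $\Delta\times\prod_n\Gamma_n$ by Lemma~\ref{lem:level1}(1). Since $\Delta$ escapes $\BPi^0_2$, Proposition~\ref{prop:shift} applies.
\end{proof}

\subsection{Non potentially $\BPi^0_4$ actions}

\begin{lemma}\label{lem:escape3}
Let $P$ be an infinite set of primes and let $\Delta_n$ be basic torsion groups. The groups $\Z\times\Omega_P$, $\Theta_P\times\Omega_P$ and $\Z^{<\omega}\times\prod_n\Delta_n$ escape $\BPi^0_3$.
\end{lemma}

\begin{proof}
The groups $\Z$ and $\Theta_P$ map onto countable dense subgroups of $\prod_{p\in P}\Z_p\cong\prod_{p\in P}C(\Z_p^{<\omega})$. The group $\Z^{<\omega}$ maps onto the countable dense subgroup $\bigoplus_nC(\Delta_n)$ of $\prod_nC(\Delta_n)$. None of these ranges is $\BPi^0_2$, so Proposition~\ref{prop:escape}(2) applies.
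\end{proof}

\begin{lemma}\label{lem:level2}
Let $V\leq W$ be pro-torsion open subgroups of $G$, and let $P\subseteq\pr(W/V)$ be thick. Then $W_P$ involves $\Theta_{P'}\times\Omega_{P'}$ for some cofinite $P'\subseteq P$.
\end{lemma}

\begin{proof}
Write $P=\{p_0<p_1<\cdots\}$ and let $P'=\set{p_n}{U_n\leq V}$. Fix $p=p_n\in P'$. Choose $x^p\in W_p\setminus V$ with $px^p\in V$, and an open $O\leq U_n$ such that $U_n/O$ contains $\Z_p^{<\omega}$. The image of $x^p$ in $W/O$ generates a finite cyclic $p$-group $C$, so there is $A\leq U_n/O$ with $A\cong\Z_p^{<\omega}$ and $A\cap C=0$. Let $L^p$ be the preimage of $C\oplus A$ in $W_p$, and let
\[\phi_p\colon L^p\to C/pC\cong\Z_p,\qquad \psi_p\colon L^p\to A\cong\Z_p^{<\omega}\]
be the induced maps. The map $\phi_p$ vanishes on $L^p\cap V$, because $U_n\leq V$ and $jx^p\in V$ only when $p$ divides $j$.

Let $L$ be the closed subgroup of all $g\in W_{P'}$ with $g_p\in L^p$ for every $p\in P'$. For $g\in L$ we have $g_p\in V$ for all but finitely many $p$. So
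\[g\mapsto\big((\phi_p(g_p))_p,\ (\psi_p(g_p))_p\big)\]
is a homomorphism from $L$ to $\Theta_{P'}\times\Omega_{P'}$. It is continuous, since its first coordinate vanishes on the open subgroup $L\cap V$. The images of the elements $x^p$ generate $\Theta_{P'}\times0$. Every element of $0\times\Omega_{P'}$ is the image of a convergent sum $\sum_na_n$ with $a_n\in L^{p_n}\cap U_n$. So the homomorphism is onto.
\end{proof}

\begin{lemma}\label{lem:level3}
If $G$ has no open subgroup of type 2, then $U_0$ involves $\prod_{m}(\Theta_{P_m}\times\Omega_{P_m})$ for some infinite sets of primes $P_m$.
\end{lemma}

\begin{proof}
Each $U_m$ is pro-torsion and not of type 2, so it has an open subgroup $V_m$ such that $\pr(U_m/V_m)$ is bad. By Lemma~\ref{lem:thick} this set contains a thick set. Shrink these thick sets to be pairwise disjoint, and apply Lemma~\ref{lem:level2} and then Lemma~\ref{lem:glue}.
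\end{proof}

\begin{proposition}\label{prop:pi4}
Suppose $G$ has no open subgroup of type 1.
\begin{enumerate}
\item If $G$ does not have type 2, then it is not $\BPi^0_4$-tame.
\item If $G$ has no open subgroup of type 2, then it is not $\BSigma^0_5$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $r=\omega$, then $G$ involves $\Z^{<\omega}\times\prod_n\Delta_n$ by Lemma~\ref{lem:level1}(2). If $r<\omega$, then $\pr(G/V)$ is bad for some open subgroup $V$, and so it contains a thick set $P$. When $r\geq1$, $G$ involves $\Z\times\Omega_P$ by Lemma~\ref{lem:thick}. When $r=0$, $G$ involves $\Theta_{P'}\times\Omega_{P'}$ by Lemma~\ref{lem:level2}, applied with $W=G$.

In each case, split the index set of the product into two infinite parts. This shows that $G$ involves $Q\times\prod_n\Gamma_n$, where each $\Gamma_n$ is countably infinite and $Q$ is one of the groups in Lemma~\ref{lem:escape3}. Apply Proposition~\ref{prop:shift}.

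(2) Let $P_m$ be as in Lemma~\ref{lem:level3}. By Lemma~\ref{lem:escape3} and Proposition~\ref{prop:escape}(1), the group $Q=\prod_{m\geq1}(\Theta_{P_m}\times\Omega_{P_m})$ escapes $\BSigma^0_4$. Apply Proposition~\ref{prop:shift} to $Q\times\Omega_{P_0}$.
\end{proof}

\subsection{Non potentially $\BPi^0_5$ actions}

\begin{proposition}\label{prop:pi5}
If $G$ has no open subgroup of type 2 and does not have type 3, then it is not $\BPi^0_5$-tame.
\end{proposition}

\begin{proof}
Since $G$ is tame and not of type 3, we have $r=\omega$. By Lemma~\ref{lem:level3}, $G$ involves $Q\times\Omega_{P_0}$, where
\[Q=\Big(\Z^{<\omega}\times\prod_{m\geq1}\Theta_{P_m}\Big)\times\prod_{m\geq1}\prod_{p\in P_m}\Z_p^{<\omega}.\]
The proof of Lemma~\ref{lem:escape3} gives a continuous homomorphism from the group in parentheses to
\[\prod_{m\geq1}\bar\Theta_{P_m}=\prod_{m\geq1}\prod_{p\in P_m}\Z_p\cong\prod_{m\geq1}\prod_{p\in P_m}C(\Z_p^{<\omega})\]
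whose range is not $\BPi^0_3$. By Proposition~\ref{prop:escape}(2), $Q$ escapes $\BPi^0_4$. Apply Proposition~\ref{prop:shift}.
\end{proof}

\section{An application to general abelian Polish groups}\label{sec:application}

In this section we prove Theorem~\ref{thm:unbounded}. We start from a complicated subgroup of $\Z_2^\omega$ and use it to restrict the parities of slowly growing integer sequences. Multiplication by an even number erases the parities, and this will leave us free to destroy all closed subgroups.

\subsection{Complicated subgroups of $\Z_2^\omega$}
Let $N$ be a countable set. An \textbf{admissible} group is a subgroup $I\leq\Z_2^N$, equipped with a Polish group topology refining the product topology, which contains the finitely supported elements as a dense subgroup. Polishable subgroups of arbitrarily high Borel class are well known (see \cite[Section 5]{HKL1998} and \cite[Section 5]{FarahSolecki}). Since we need the density condition, we give a short construction.

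\begin{lemma}\label{lem:admissible}
For every Borel set $B\subseteq2^\omega$ there are an admissible $I\leq\Z_2^N$ and a continuous map $f\colon2^\omega\to\Z_2^N$ with $f^{-1}(I)=B$.
\end{lemma}

\begin{proof}
Given admissible groups $I_j\leq\Z_2^{N_j}$ and continuous homomorphisms $\chi_j\colon I_j\to\Z_2$, for $j<\omega$, form the restricted product
\[J=\set{(a_j)\in\textstyle\prod_jI_j}{\chi_j(a_j)=0\textrm{ for all but finitely many }j}.\]
Topologize it so that $\prod_j\ker\chi_j$, with the product topology, is an open subgroup. This subgroup has countable index, so $J$ is Polish. Each inclusion $I_j\to J$ is continuous, and each $a\in J$ is the limit of its truncations $(a_0,\dots,a_j,0,0,\dots)$. So $J$ is admissible, over the disjoint union of the $N_j$. The homomorphism $a\mapsto\sum_j\chi_j(a_j)$ is continuous on $J$.

Say that $A\subseteq2^\omega$ is \emph{represented} by $(I,\chi,f)$ if $I\leq\Z_2^N$ is admissible, $\chi\colon I\to\Z_2$ is a continuous homomorphism, $f\colon2^\omega\to I$ is continuous for the product topology of $\Z_2^N$, and $\chi\circ f$ is the characteristic function of $A$. Clopen sets are represented with $I=\Z_2$. If $A$ is represented by $(I,\chi,f)$, then its complement is represented by the group $I\times\Z_2$ and the maps $(a,i)\mapsto\chi(a)+i$ and $z\mapsto(f(z),1)$. If pairwise disjoint sets are represented by $(I_j,\chi_j,f_j)$, then their union is represented by the restricted product and the maps $\sum_j\chi_j$ and $(f_j)_j$. By the $\pi$--$\lambda$ theorem, every Borel set is represented.

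Now let $(I,\chi,f)$ represent the complement of $B$, and let $J$ be the restricted product of $\omega$ copies of $(I,\chi)$. Then $(f(z),f(z),\dots)\in J$ if and only if $z\in B$.
\end{proof}

Fix $\alpha$. By the lemma there is an admissible group which is not $\BPi^0_\alpha$ in the product topology. Multiplying it by the compact group $\Z_2^\omega$ and reindexing, we obtain an admissible $I\leq\Z_2^\omega$ such that
\begin{itemize}
\item $I$ is not $\BPi^0_\alpha$ in $\Z_2^\omega$, and
\item for some infinite $Z\subseteq\omega$, the unit vectors with indices in $Z$ converge to $0$ in $I$.
\end{itemize}

\subsection{A group without closed subgroups}
Define integers $b_t,q_t$ recursively. Let $b_0=1$, let $q_t=(3b_t)^{t+1}$, and let $b_{t+1}$ be a prime greater than $2\sum_{s\leq t}q_sb_s$. For $j\in\Z$ put
\[\ell_t(j)=\frac{\log(1+|j|)}{\log q_t}.\]
Each $\ell_t$ is symmetric and subadditive. Since $1+n|j|\leq n(1+|j|)$ for $n\geq1$,
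\begin{equation}\label{eq:mult}
\ell_t(nj)\leq\ell_t(j)+\tfrac{1}{t+1}\qquad\textrm{whenever }1\leq n\leq3b_t.
\end{equation}
Let
\[M=\set{y\in\Z^\omega}{\lim_t\ell_t(y_t)=0},\qquad\|y\|=\sup_t\ell_t(y_t).\]
With the metric $\|y-y'\|$, $M$ is a Polish group, and each $y\in M$ is the limit of its truncations. Let $e_t$ be the $t$th unit vector, and let $\bar y\in\Z_2^\omega$ be the reduction of $y$ modulo $2$. For $a\in\Z_2^\omega$ let $\hat a\in\{0,1\}^\omega$ be its lift. As $\ell_t(1)\to0$, the map $a\mapsto\hat a$ is continuous from $\Z_2^\omega$ to $M$. Define
\[L=\set{y\in M}{\bar y\in I},\qquad\Lambda=\set{y\in\Z^{<\omega}}{\textstyle\sum_ty_tb_t=0}.\]
The map $y\mapsto(y,\bar y)$ identifies $L$ with a closed subgroup of $M\times I$, and we give $L$ the resulting Polish topology. Note that $\Lambda\leq\Z^{<\omega}\leq L$.

The group $\Lambda$ is discrete in $M$. Indeed, suppose $y\in\Z^{<\omega}$ has $\|y\|\leq1$ and its last nonzero entry is at $m$. Then $|y_t|<q_t$ for all $t$, so $|\sum_ty_tb_t|\geq b_m-\sum_{t<m}q_tb_t>0$. Thus $\Lambda$ is closed in $M$ and in $L$, and we have Polish groups
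\[G=L/\Lambda,\qquad H=M/\Lambda,\]
with a continuous inclusion $G\to H$.

\begin{claim}\label{claim:generator}
The element $e_0+\Lambda$ generates a dense subgroup of $G$.
\end{claim}

\begin{proof}
Since $\Z^{<\omega}=\Z e_0+\Lambda$, it suffices to show that $\Z^{<\omega}$ is dense in $L$. Write $y\in L$ as $\hat a+w$, where $a=\bar y\in I$ and $w$ has even entries. The truncations of $w$ converge to $w$ in $L$. Choose finitely supported $a^j$ converging to $a$ in $I$. Then $a^j\to a$ in $\Z_2^\omega$ too, so the lifts of $a^j$ converge to $\hat a$ in $M$, and hence in $L$.
\end{proof}

The next argument uses one multiplier to steer an initial segment of $y$ to a fixed target while keeping the tail small. This follows the pattern of Read's construction of an operator without invariant subspaces \cite{Read}.

\begin{claim}\label{claim:simple}
For every $y\in L\setminus\Lambda$, the element $e_0+\Lambda$ is a limit in $G$ of multiples of $y+\Lambda$.
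\end{claim}

\begin{proof}
Let $s_m=\sum_{t<m}y_tb_t$. As $|y_t|<q_t$ for all but finitely many $t$, there is a constant $c$ with $|s_m|\leq c+b_m/2$ for all $m$. So $|s_m|<b_m$ for all large $m$. For such $m$, if $s_{m+1}=s_m+y_mb_m$ is zero then $s_m=y_m=0$. Hence, if $s_m$ vanished for infinitely many $m$, then $y_m=s_m=0$ for all large $m$, and $y$ would be in $\Lambda$. We conclude that $0<|s_m|<b_m$ for all large $m$.

Fix a large $m$. Since $b_m$ is an odd prime, there are an even number $n$ with $0<n<2b_m$ and an integer $j$ such that
\[ns_m=1+jb_m.\]
Then $j$ is odd and $|j|\leq2b_m$, so $\ell_m(j)\leq\frac1{m+1}$. Let $y^m$ be $y$ with its first $m$ entries replaced by $0$, and put $z_m=je_m+ny^m$. By the displayed equation,
\[ny-e_0-z_m=n(y-y^m)-e_0-je_m\in\Lambda.\]
By \eqref{eq:mult},
\[\|z_m\|\leq\frac{2}{m+1}+\sup_{t\geq m}\ell_t(y_t),\]
which tends to $0$. Since $n$ is even and $j$ is odd, $\bar z_m=\bar e_m$, which tends to $0$ in $I$ as $m\to\infty$ in $Z$. So $z_m\to0$ in $L$ along $Z$, and the claim follows.
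\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
By the two claims, the only nonzero closed subgroup of $G$ is $G$ itself.

Let $G$ act continuously on a Polish space $X$. Stabilizers are closed subgroups, so the action is free outside the closed set $X_0$ of fixed points. The map $(g,x)\mapsto(x,g\cdot x)$ is therefore continuous and injective on $G\times(X\setminus X_0)$, and its range is Borel by the Lusin--Souslin theorem. The orbit equivalence relation is the union of this range with the diagonal. So $G$ is tame.

Now let $G$ act on $H$ by translations. If the orbit equivalence relation were potentially $\BPi^0_\alpha$, then by Lemma~\ref{lem:potential} some coset of $G$, and hence $G$ itself, would be $\BPi^0_\alpha$ in $H$. But $I$ is the preimage of $G$ under the continuous map $a\mapsto\hat a+\Lambda$ from $\Z_2^\omega$ to $H$, and $I$ is not $\BPi^0_\alpha$. So $G$ is not $\BPi^0_\alpha$-tame.
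\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $G$ is a non-Archimedean Polish group, and $G=U_0\geq U_1\geq\cdots$ is a neighborhood base of open subgroups.

A \textbf{coarsening} of $G$ is a group topology $\tau$, not necessarily Hausdorff, which has a neighborhood base $S_0\geq S_1\geq\cdots$ consisting of open subgroups of $G$. Its \textbf{kernel} is $K=\bigcap_mS_m$. Its \textbf{derivative} $\tau'$ is the coarsening whose base consists of the $\tau$-closures
\[\overline{U_n}^{\,\tau}=\bigcap_m(U_n+S_m).\]
The derivative refines $\tau$, has the same kernel, and does not depend on the choice of bases. Write $\tau^{(k)}$ for the $k$th derivative. Call $\tau$ \textbf{full} if $U_n+K$ is $\tau$-open for every $n$. So a Hausdorff coarsening is full exactly when it is the original topology.

This derivative is a form of Solecki's canonical approximation of a Polishable subgroup \cite{Solecki1999,FarahSolecki}, and is closely related to the ranks of group trees used in \cite{Solecki1995,DingGao2017}.

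\subsection{From topologies to actions}
The relations in the next proof are those of the Scott analysis, as adapted to such groups in \cite{DingGao2017,Allison}.

\begin{proposition}\label{prop:scott}
Let $k<\omega$. If $\tau^{(k)}$ is full for every coarsening $\tau$ of $G$, then $G$ is $\BPi^0_{k+3}$-tame.
\end{proposition}

\begin{proof}
Let $G$ act continuously on a Polish space $X$. Define
\begin{align*}
x\sim^0_ny&\iff\overline{U_n\cdot x}=\overline{U_n\cdot y},\\
x\sim^{j+1}_ny&\iff\forall m\ \exists u\in U_n\ (u\cdot x\sim^j_my).
\end{align*}
By induction on $j$, each $\sim^j_n$ is an equivalence relation, is preserved by the diagonal action of $G$, and relates any two points in the same $U_n$-orbit. Moreover, $\sim^j_n$ contains both $\sim^j_{n+1}$ and $\sim^{j+1}_n$.

The relation $\sim^0_n$ is Borel reducible to equality on $\R$. Also, $x\sim^{j+1}_ny$ holds if and only if $x$ and $y$ give the same value to the countable set
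\[\set{(m,[u\cdot x]_{\sim^j_m})}{m<\omega,\ u\in U_n},\]
and here $u$ may be restricted to a fixed countable dense subset of $U_n$. A countable disjoint union of copies of $=^{+j}$ is Borel reducible to $=^{+j}$. So by induction $\sim^j_n$ is Borel reducible to $=^{+j}$. By Theorem~\ref{thm:HKL}(1), it suffices to show that $\sim^{k+1}_0$ is the orbit equivalence relation.

Fix $x$, and let $S^j_n=\set{g}{g\cdot x\sim^j_nx}$. This is a subgroup containing $U_n$, and the definition gives $S^{j+1}_n=\bigcap_m(U_n+S^j_m)$. So if $\tau$ is the coarsening with base $(S^0_n)_n$, then $\tau^{(j)}$ has base $(S^j_n)_n$. By continuity of the action, $\bigcap_n\overline{U_n\cdot z}=\{z\}$ for every $z\in X$. In particular, the kernel $K$ of $\tau$ fixes $x$.

As $\tau^{(k)}$ is full, there is an increasing sequence $m_i\geq i$ with $S^k_{m_i}\subseteq U_i+K$. Suppose $x\sim^{k+1}_0y$, and choose $g_i$ with $g_i\cdot x\sim^k_{m_i}y$. Then $g_{i+1}-g_i\in S^k_{m_i}\subseteq U_i+K$. Changing the $g_i$ successively by elements of $K$, we may assume $g_{i+1}-g_i\in U_i$. Then $g_i$ converges to some $g$ with $g-g_i\in U_i$, and for every $i$,
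\[y\in\overline{U_{m_i}\cdot(g_i\cdot x)}\subseteq\overline{U_i\cdot(g\cdot x)}.\]
Hence $y=g\cdot x$.
\end{proof}

The following observation is from \cite[Section 7]{AllisonShani}.

\begin{lemma}\label{lem:open}
Let $3\leq n<\omega$. If an open subgroup $U$ of $G$ is $\BPi^0_n$-tame, then $G$ is $D(\BPi^0_n)$-tame.
\end{lemma}

\begin{proof}
Given an action of $G$, choose a Polish topology with the same Borel sets in which the orbit equivalence relation $E_U$ of $U$ is $\BPi^0_n$. Let $g_i$ be representatives for the cosets of $U$. Pass to a finer Polish topology from which all the maps $x\mapsto g_i\cdot x$ are continuous into the chosen one. In it, the orbit equivalence relation of $G$, given by $\exists i\ (g_i\cdot x\mathrel{E_U}y)$, is $\BSigma^0_{n+1}$. Apply Theorem~\ref{thm:HKL}(2).
\end{proof}

\subsection{Counting derivatives}
The first lemma is a classical property of linearly compact groups.

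\begin{lemma}\label{lem:lincompact}
If $G$ has type 1, then every Hausdorff coarsening $\tau$ is the original topology.
\end{lemma}

\begin{proof}
Since $G/U_n$ is Artinian, $U_n+S_m=\overline{U_n}^{\,\tau}$ for all large $m$. It follows that $\overline{U_n}^{\,\tau}=U_n+\overline{U_{n+1}}^{\,\tau}$. Given $g_n\in\overline{U_n}^{\,\tau}$, we can therefore choose $g_{i+1}\in\overline{U_{i+1}}^{\,\tau}$ with $g_{i+1}-g_i\in U_i$, for $i\geq n$. The limit of this sequence lies in $\bigcap_i\overline{U_i}^{\,\tau}=0$, and differs from $g_n$ by an element of $U_n$. So $\overline{U_n}^{\,\tau}=U_n$, and $S_m\subseteq U_n$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:component}
Let $\tau$ be a Hausdorff coarsening, and let $V\leq W$ be pro-torsion open subgroups with $V$ $p$-compact. If $g\in W\cap\overline V^{\,\tau}$, then $g_p\in V$.
\end{lemma}

\begin{proof}
For every $m$ we have $g\in V+(S_m\cap W)$, so $g_p\in V_p+S_m$. Thus $g_p$ is in the $\tau$-closure of $V_p$. By Lemma~\ref{lem:lincompact}, $\tau$ agrees with the original topology on $V_p$. So $V_p$ is $\tau$-complete, and hence $\tau$-closed.
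\end{proof}

The next lemma shows that a quotient of finite rank costs no additional derivative.

\begin{lemma}\label{lem:finiterank}
Let $W$ be a pro-torsion open subgroup such that $G/W$ has finite rank. Let $\sigma$ be a Hausdorff coarsening which agrees with the original topology on $W_p$ for every prime $p$. Then $\sigma'$ is the original topology.
\end{lemma}

\begin{proof}
View $G$ as a subgroup of its $\sigma$-completion $H$, which is a non-Archimedean Polish group. For an open subgroup $V\leq W$, let $\widehat V$ be its closure in $H$, and let $\overline V=\widehat V\cap G$ be its $\sigma$-closure. Every discrete quotient of $\widehat V$ is one of $V$, so $\widehat V$ is pro-torsion and $V_p$ is dense in $(\widehat V)_p$. By hypothesis $V_p$ is $\sigma$-complete. Therefore
\begin{equation}\label{eq:components}
(\widehat V)_p=V_p.
\end{equation}

Choose an open $V_0\leq W$ for which the rank of $(\overline{V_0}+W)/W$ is as small as possible. It suffices to show that $\overline V=V$ for every open $V\leq V_0$. Fix $g\in\overline V$ and write $g=\sum_pg_p$ in $\widehat V$. By \eqref{eq:components}, each $g_p$ is in $V$.

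Let $O\leq V$ be any open subgroup. The groups $(\overline O+W)/W\leq(\overline V+W)/W$ have the same finite rank, so a nonzero multiple of $g$ lies in $\overline O+W$. Since $W/O$ is torsion, there is $n\geq1$ with $ng\in\overline O$. By \eqref{eq:components}, $ng_p\in O$ for all $p$. As $g_p+O$ has order a power of $p$, we get $g_p\in O$ whenever $p$ does not divide $n$.

Thus $g_p\to0$ in the original topology, and $\sum_pg_p$ converges in $G$ to an element of $V$. The same series converges in $H$ to $g$. So $g\in V$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $G$ has type $k\in\{1,2,3\}$, then $\tau^{(k-1)}$ is full for every coarsening $\tau$. Consequently $G$ is $\BPi^0_{k+2}$-tame.
\end{proposition}

\begin{proof}
The second statement follows from the first by Proposition~\ref{prop:scott}. For the first, we may pass to the quotient by the kernel of $\tau$, which preserves the type and commutes with taking derivatives. So assume $\tau$ is Hausdorff. The case $k=1$ is Lemma~\ref{lem:lincompact}.

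Let $k=2$. If some discrete quotient is not torsion, then there is an open subgroup $W$ which is $p$-compact for all $p$. By Lemma~\ref{lem:lincompact}, $\tau$ agrees with the original topology on every $W_p$, and Lemma~\ref{lem:finiterank} applies with $\sigma=\tau$. Otherwise $G$ is pro-torsion. Given an open subgroup $U$, choose an open $V\leq U$ which is $p$-compact for all $p\in\pr(G/U)$, and let $g\in\overline V^{\,\tau}$. If $p\in\pr(G/U)$, then $g_p\in V$ by Lemma~\ref{lem:component}. For all other $p$ we have $g_p\in G_p\subseteq U$. So $g\in U$, and $U$ is $\tau'$-open.

Let $k=3$, and fix a pro-torsion open subgroup $W$. For each $p$ there are arbitrarily small $p$-compact open subgroups $V\leq W$, and for these Lemma~\ref{lem:component} gives $\overline V^{\,\tau}\cap W_p\subseteq V$. So $\tau'$ agrees with the original topology on $W_p$, and Lemma~\ref{lem:finiterank} applies with $\sigma=\tau'$.
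\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $k=0$. Orbit equivalence relations of compact groups are closed, and those of locally compact groups are $\BSigma^0_2$. If $G$ is not compact, it has an infinite discrete quotient $\Gamma$. The shift action on $2^\Gamma$ is generically ergodic with meager orbits, so its orbit equivalence relation is not smooth, and hence not potentially closed.

Suppose $k\geq1$. The upper bounds are given by Proposition~\ref{prop:upper} and Lemma~\ref{lem:open}. It remains to exclude, for each entry of the table, the class preceding it in \eqref{eq:list}. If $G$ does not have type $k$, then it is not $\BPi^0_{k+2}$-tame, by Proposition~\ref{prop:pi3}(2), \ref{prop:pi4}(1) or \ref{prop:pi5}. If $G$ has type $k$, then for $k=1,2,3$ it is not $\BSigma^0_2$-, $\BSigma^0_4$- or $\BSigma^0_5$-tame respectively, by Proposition~\ref{prop:pi3}(1), \ref{prop:pi3}(3) or \ref{prop:pi4}(2). Since $D(\BPi^0_n)\subseteq\BSigma^0_{n+1}$, this completes the proof.
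\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
By Fact~\ref{fact:involve}, the spectrum of $G$ contains that of every group which $G$ involves. Allison \cite{Allison} proved that the spectra of $\Z^\omega$ and $(\Z_p^{<\omega})^\omega$ are the whole list. With Theorem~\ref{thm:DG}, this settles the case where $G$ is not tame.

Let $G$ be tame, with $k$ as in Theorem~\ref{thm:main}. The optimal bound of a group is the last member of its spectrum, so we must realize the earlier classes. Trivial actions realize $\mathbf{\Delta}^0_1$ and $\BPi^0_1$, and an infinite discrete quotient realizes $\BSigma^0_2$.

If $k\geq1$, then $G$ involves some $\prod_n\Gamma_n$ with every $\Gamma_n$ infinite. The action in the proof of Proposition~\ref{prop:shift}, with $Q$ trivial, induces a product of $\BSigma^0_2$ relations which is not potentially $\BSigma^0_2$. It realizes $\BPi^0_3$. If moreover $G$ does not have type 1, then it involves some $\Delta\times\prod_n\Gamma_n$ with $\Delta$ basic, by Lemma~\ref{lem:level1}. The corresponding relation is $\BSigma^0_4$ and not potentially $\BPi^0_3$, so it realizes $D(\BPi^0_3)$.

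If $k\geq2$, an open subgroup of type $k$ has optimal bound $\BPi^0_{k+2}$. Finally, if $k=3$, then by Lemma~\ref{lem:level3} $G$ involves groups $\Omega_P$ and $\Theta_P\times\Omega_P$. Their optimal bounds are $\BPi^0_4$ and $D(\BPi^0_4)$.
\end{proof}

\end{document}
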